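\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\zz}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\ve}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Product replacement graphs of Grigorchuk groups]{Growth and connectivity in product replacement graphs of Grigorchuk groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Malyshev and Pak that the product replacement graph $\Gamma_n(\GG_\omega)$ of a Grigorchuk group is connected for $n\ge4$ and has exponential growth for $n\ge5$. The proof includes the non-torsion groups, where the original argument for connectivity does not apply.
\end{abstract}

\maketitle

\section{Introduction}

The generating $n$-tuples of a group $G$, joined by Nielsen moves, form its \emph{product replacement graph} $\Gamma_n(G)$. Malyshev and Pak~\cite{MP} conjectured that this graph grows exponentially when $G$ is infinite and $n$ exceeds the number of generators. Their test case was the family $\GG_\omega$ of Grigorchuk groups~\cite{Gri}, indexed by infinite sequences $\omega$ in three letters. We reprove their main result.

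\begin{thm}\label{thm:main}
For every sequence $\omega$, the graph $\Gamma_n(\GG_\omega)$ is connected if $n\ge4$, and has exponential growth if $n\ge5$.
\end{thm}

For growth we keep the counting scheme of~\cite{MP}: carry a short element of small support around one level of the binary tree, and multiply together any subset of its conjugates. The technical work in~\cite{MP} is the construction of that element, by an induction with three cases, a parity invariant and a bound on orders. We replace it by one observation. There is a subgroup with short generators which induces the whole shifted Grigorchuk group on a given subtree, and only \emph{dihedral} groups on the subtrees branching off above it. Any double commutator in this subgroup therefore has small support. The complete proof of growth takes about a page, and a small change extends it to $n=4$ (see $\S$\ref{ss:four}).

Growth also follows from property~(T) of $\mathrm{Aut}(F_n)$, now known for $n\ge4$ by computer-assisted proofs~\cite{KNO,KKN,Nit}. The computer-free proofs, due to Nitsche and to Sauer and Schesler (see~\cite{SS}), apply only to sufficiently large~$n$. We use none of these results.

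Connectivity is deduced in~\cite{MP} from a theorem of Evans~\cite{Eva} and the assertion that $\GG_\omega$ modulo its Frattini subgroup is an elementary abelian $2$-group (see also~\cite{Myr}). For torsion groups this assertion is a theorem of Pervova~\cite{Per}, but in general it is false. The Frattini subgroup is trivial for constant $\omega$, when $\GG_\omega$ is infinite dihedral, and also for $\omega=bcbc\cdots$, by Francoeur and Garrido~\cite{FG}. We have not found a proof of connectivity for all $\omega$ in the literature, and we give one here. It reproves Pervova's theorem on the way, and uses only textbook group theory. A reader who wants just the torsion case and accepts Pervova's theorem, as~\cite{MP} does, needs only Sections~\ref{s:def} and~\ref{s:growth} and the last paragraph of Section~\ref{s:conn}.

Section~\ref{s:def} presents $\GG_\omega$ as a group of permutations of~$\zz$. We prove exponential growth in Section~\ref{s:growth}, describe dense subgroups in Section~\ref{s:dense}, and prove connectivity in Section~\ref{s:conn}. Section~\ref{s:fin} contains final remarks and the sources of the ideas we use.

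\section{Background and definitions}\label{s:def}

\subsection{Notation}
Groups act on the left, and $[g,h]=ghg^{-1}h^{-1}$. The derived series of $G$ is $G',G'',\dots,G^{(j)},\dots$ We write $\nu(x)$ for the $2$-adic valuation of an integer $x\ne0$.

\subsection{Product replacement graphs}
A \emph{Nielsen move} multiplies one entry of a tuple, on either side, by another entry or its inverse. These moves are the edges of $\Gamma_n(G)$. By a sequence of moves we can replace an entry $g$ by any element of $HgH$, where $H$ is generated by other entries. In particular, if some entries generate $G$, the rest can be given arbitrary values. A connected graph has \emph{exponential growth} if, for some $\alpha>1$, the ball of radius $R$ about a vertex has at least $\alpha^R$ vertices for all large~$R$. The choice of vertex does not matter.

\subsection{The generalized Grigorchuk groups}
Let $V=\{1,b,c,d\}$ be the Klein four-group, and let $\omega=\omega_0\omega_1\cdots$ be a sequence in the \emph{letters} $b,c,d$. For $k\ge0$ and $v\in V$, define permutations of $\zz$ by
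\[
a(x)=1-x,\qquad
v_k(x)=\begin{cases}x&\text{if $x=0$ or $v\in\{1,\omega_{k+\nu(x)}\}$,}\\ -x&\text{otherwise.}\end{cases}
\]
The map $v\mapsto v_k$ is a homomorphism. Denote its image by $V_k$, and put $G_k=\gen{a,V_k}$. We abbreviate $G=G_0$ and $v=v_0$. Each $G_k$ is the group of a shifted sequence, so every statement about $G$ applies to~$G_k$.

Write $(g,h)$ for the permutation $1-2x\mapsto1-2g(x)$, $\,2x\mapsto2h(x)$. Then
\begin{equation}\label{eq:rec}
a(g,h)a=(h,g),\qquad v_k=(a^{\ve},v_{k+1}),
\end{equation}
where $\ve=0$ if $v\in\{1,\omega_k\}$, and $\ve=1$ otherwise. This is the recursion that defines $\GG_\omega$. Explicitly, attach the set $\zz$ to the empty binary string, and if $A$ is attached to $w$, attach $1-2A$ to $0w$ and $2A$ to~$1w$. Level $k$ of the binary tree becomes $\zz/2^k$, and $G$ acts on the tree by the usual formulas. Residue classes separate integers, so the action is faithful and $G\cong\GG_\omega$.

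The group $G$ is transitive on $\zz$, since it can send any $x$ to $1-x$ and to~$-x$. If a letter is absent from $\omega_k\omega_{k+1}\cdots$, then $V_k$ contains the map $x\mapsto-x$, denoted~$-1$. If this tail is constant, then $V_k=\{\pm1\}$, and $G_k$ is the infinite dihedral group of maps $x\mapsto\pm x+j$.

When $g\in G$ preserves $2^k\zz$, we write $g|_k$ for the map $x\mapsto2^{-k}g(2^kx)$. By~\eqref{eq:rec}, it lies in~$G_k$.

\section{Exponential growth in $\Gamma_n(\GG_\omega)$}\label{s:growth}

\subsection{Elements of small support}
Define involutions $s_0=a$ and $s_{m+1}=s_m\,y\,s_m$, where $y$ is any letter other than~$\omega_m$. Thus $s_m$ is a word of length $2^{m+1}-1$ in $a,b,c,d$. Let $L_m=\gen{s_m,b,c,d}$.

\begin{lemma}\label{lem:L}
The group $L_m$ preserves $2^m\zz$ and induces $G_m$ on it, with $s_m|_m=a$ and $v|_m=v_m$. The subgroup $L_m''$ fixes every integer outside $2^m\zz$.
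\end{lemma}

\begin{proof}
Suppose $s_m(x)=2^m-x$ on $2^m\zz$. For $x\in2^{m+1}\zz$, the number $2^m-x$ has valuation $m$, so $y$ negates it, and $s_{m+1}(x)=2^{m+1}-x$. By induction, $s_m|_m=a$, and $s_m$ preserves $2^j\zz$ for all $j\le m$. Clearly $v|_m=v_m$.

Hence $L_m$ preserves each set $\{x:\nu(x)=j\}$ with $j<m$. On this set $V$ acts through $\{\pm1\}$. So $L_m$ acts there through a dihedral group, which is metabelian.
\end{proof}

\begin{lemma}\label{lem:r}
Suppose $\omega$ is not eventually constant. For every $m$, there is a nontrivial element of $G$ supported in $2^m\zz$, of length at most $16\cdot2^m$ in $a,b,c,d$.
\end{lemma}

\begin{proof}
Let $y=\omega_m$, let $z$ be another letter, and take
\[
r=\bigl[(s_my)^2,(s_mz)^2\bigr]\in L_m''.
\]
Only $r\ne1$ needs proof. By~\eqref{eq:rec}, we have $(ay_m)^2=(y_{m+1},y_{m+1})$ and $(az_m)^2=(z_{m+1}a,\,az_{m+1})$. If these commute, then $y_{m+1}$ commutes with~$a$. But $y_{m+1}$ negates some $x\ne0$, and then $ay_{m+1}(x)=1+x$, while $y_{m+1}a(x)=\pm(1-x)$.
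\end{proof}

\subsection{Proof of exponential growth}\label{ss:growth}
Let $n\ge5$. We count tuples near $(a,b,c,1,\dots,1)$.

Suppose $\omega$ is constant from $\omega_m$ on, and let $y\ne\omega_m$ be a letter. Then $t=s_my$ translates $2^m\zz$ by $2^m$, so it has infinite order. Write $t$ in the fourth and fifth positions, and use the moves taking $(t^i,t^j)$ to $(t^{i+j},t^j)$ or $(t^i,t^{i+j})$. The larger exponent reveals the last move, so $R$ moves give $2^R$ distinct tuples.

Now suppose $\omega$ is not eventually constant. Let $N=2^m$. Since $d=bc$, at most $32N$ moves write the element of Lemma~\ref{lem:r} in the fourth position. The Schreier graph of $\zz/N$ for the generators $a,b,c$ is connected. Going around a spanning tree gives a walk of length less than $2N$ which starts at $0$ and visits every class. Conjugate the fourth entry by the successive labels of this walk, using two moves per step. At each moment this entry is nontrivial and supported in the current class. On the first visit to each class, either multiply the fifth entry by the fourth, or do not.

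The supports are disjoint, so these choices give $2^N$ distinct tuples, each within $37N$ moves. Taking $N$ with $37N\le R<74N$, we see that the ball of radius $R\ge37$ has at least $2^{R/74}$ vertices.\qed

\section{Dense subgroups}\label{s:dense}

\subsection{Basic results}
We have $G/G'\cong\gen a\times V_0$. Indeed, $a$ is odd on $\zz/2$, where $V$ acts trivially, and $v\in V$ is odd on $\zz/2^{j+2}$ exactly when $v\notin\{1,\omega_j\}$. So $G'$ contains all squares, and $G/G'\cong(\zz/2)^3$ unless $\omega$ is constant.

Call a subgroup $H\le G$ \emph{dense} if it is finitely generated and $HG'=G$. By the Burnside basis theorem, a dense subgroup maps onto every quotient of $G$ that is a finite $2$-group. Put
\[
H_k=\{h|_k:\ h\in H\text{ preserves }2^k\zz\}\le G_k.
\]
For $H=G$ this agrees with the earlier notation, by Lemma~\ref{lem:L}.

\begin{lemma}\label{lem:dense}
Let $H$ be dense, and let $k\ge0$.
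\begin{enumerate}
\item $H$ is transitive on $\zz/2^k$. Intersecting with $2^k\zz$ and dividing by $2^k$ is a bijection from the orbits of $H$ on $\zz$ to those of~$H_k$.
\item If $g\in G$ preserves $2^k\zz$, then so does some $h\in H\cap gG'$ with $h|_k\in g|_k\,G_k'$. In particular, $H_k$ is dense in~$G_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ acts on $\zz/2^k$ through a $2$-group. Let $W$ be generated by the squares of the elements of the kernel. Then $G/W$ is a finite $2$-group, so $HW=G$. This gives transitivity. It also gives~(2), since $W\le G'$ and $w|_k\in G_k'$ for $w\in W$. The statement on orbits follows, as an element taking one point of $2^k\zz$ to another preserves $2^k\zz$.
\end{proof}

\subsection{From $H$ to $H_k$}
When $-1\in V_k$ and $q>0$ is odd, let $P_q\le G_k$ be generated by $V_k$ and $x\mapsto q-x$. Its orbits are the sets $\pm i+q\zz$, so there are $(q+1)/2$ of them. Note that $P_1=G_k$.

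\begin{lemma}\label{lem:down}
Let $H$ be dense. For some $k\ge1$, either $H_k=G_k$, or $-1\in V_k$ and $H_k$ is conjugate in $G_k$ to $P_q$ with $q\ge3$.
\end{lemma}

\begin{proof}
If $\omega$ is eventually constant, choose $k\ge1$ with $G_k$ infinite dihedral. By density, $H_k$ contains a conjugate of $-1$ and an odd translation. So it is conjugate to some~$P_q$.

Assume $\omega$ is not eventually constant, so that $V_k\cong V$ for all~$k$. Consider finite connected graphs, with loops and multiple edges allowed, whose edges have labels in $\{a\}\cup V$. Reading $v$ as $v_k$, the \emph{value} of a walk is the product of its labels in $G_k$, from right to left. Call the graph a \emph{$k$-diagram} if the values of the closed walks at a vertex form a conjugate of~$H_k$. For example, a bouquet of cycles spelling generators of $H_k$ is a $k$-diagram.

Call a diagram \emph{minimal} if it has the fewest vertices among all $k$-diagrams, for all $k\ge1$. Let $\Delta$ be a minimal $k$-diagram. If it has one vertex, density gives $H_k=G_k$. Otherwise it has the following four properties.

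\smallskip
(a) \emph{No walk between distinct vertices has value $1$.} Otherwise we could identify its ends and obtain a smaller diagram.

\smallskip
(b) \emph{Each vertex $p$ is joined by $a$-edges to exactly one vertex $\bar p$, possibly $p$ itself.} Uniqueness follows from~(a). Suppose all edges at $p$ have labels in $V$. Choose one that is not a loop, with label $v$, and multiply the labels of all non-loop edges at $p$ by~$v$. Closed walks based at another vertex keep their values. We get a minimal diagram that violates~(a).

\smallskip
(c) \emph{The following graph on the same vertices is a minimal $(k+1)$-diagram. For each edge $pp'$ of $\Delta$ with label $v\in V$, keep that edge, and add an edge $\bar p\,\bar p'$ with label $a^\ve$, where $\ve$ is as in~\eqref{eq:rec}. There are no other edges.}

To see this, take two copies $(p,0)$ and $(p,1)$ of each vertex. Lift each $a$-edge to two edges that switch copies, both labelled~$1$. Lift each $v$-edge to an edge labelled $a^\ve$ in copy $0$ and an edge labelled $v$ in copy~$1$. Let $K$ be the group of values of closed walks at~$p$. The double cover is connected, as $K$ is transitive on $\zz/2$. By~\eqref{eq:rec}, its closed walks at $(p,1)$ have as values the elements $g|_1$, where $g\in K$ preserves $2\zz$. By transitivity, $K$ is conjugate to $H_k$ by an element preserving $2\zz$. So the double cover is a $(k+1)$-diagram. Now contract the lifts of the $a$-edges. This identifies $(p,1)$ with $(\bar p,0)$, and gives the stated graph.

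\smallskip
(d) \emph{If a walk with labels in $V$ joins distinct vertices, then its product $v$ is a letter absent from $\omega_k\omega_{k+1}\cdots$.} We have $v\ne1$ by~(a). By~(c), the walk persists in a minimal $l$-diagram for each $l\ge k$. Suppose $v=\omega_l$. Since $v\mapsto a^\ve$ is a homomorphism, the parallel walk added in the $(l+1)$-diagram has value~$1$. This contradicts~(a).

\smallskip
Some edge with label in $V$ is not a loop, or the diagram in~(c) would be disconnected. By~(d), its label, say $d$, is absent from $\omega_k\omega_{k+1}\cdots$, so $d_k=-1$. Both $b$ and $c$ occur in this tail, so every walk as in~(d) has product~$d$. Thus a vertex on such an edge has only one $V$-neighbor besides itself, and no loop labelled $b$, $c$ or~$d$.

Delete repetitions of edges and loops labelled~$1$. By~(b), what remains is a cycle or a path, with labels alternating between $a$ and~$d$. Loops occur only at the ends of the path, and those at each end generate $\gen a$ or a subgroup of~$V$. Since $H_k$ is dense, the cycle is impossible, and the two ends of the path must give $V$ and $\gen a$. So $H_k$ is conjugate to $\gen{V_k,\,waw^{-1}}$ with $w\in\gen{a,-1}$. Here $waw^{-1}$ is a map $x\mapsto\pm q-x$ with $q>0$ odd, and the group is~$P_q$.
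\end{proof}

\subsection{From $H_k$ to $H$}

\begin{lemma}\label{lem:solv}
In every quotient $G/M$, the derived series has trivial intersection.
\end{lemma}

\begin{proof}
By~\eqref{eq:rec} and induction, $G^{(m)}$ acts trivially on $\zz/2^m$. This settles the case $M=1$. Otherwise some $g\in M$ moves a class modulo some $2^m$, and after conjugation we may assume it moves $2^m\zz$. For $u,w\in L_m''$, the support of $gu^{-1}g^{-1}$ is disjoint from those of $u$ and~$w$. Hence $[u,w]=[[u,g],w]\in M$, and $L_m'''\le M$.

Let $h\in G^{(m+3)}$. Then $h|_m\in G_m'''$. By Lemma~\ref{lem:L}, $M$ contains the permutation equal to $h$ on $2^m\zz$ and to the identity elsewhere. By conjugation, the same holds for each class modulo~$2^m$. So $h\in M$, and $G/M$ is solvable.
\end{proof}

\begin{lemma}\label{lem:up}
If $H$ is dense and $H_k=G_k$, then $H=G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dense} and induction, we may take $k=1$. If $\omega$ is constant, an element of $G$ is determined by its restriction to $2\zz$. So $H$ contains the stabilizer of $2\zz$, and $H=G$.

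Otherwise, say $\omega_0=d$, and let $y\ne d$ occur in~$\omega$. Let $D$ be the normal closure of $d=(1,d_1)$ in $G$, and $E$ that of $d_1$ in~$G_1$. Then $D\le E\times E$. The formula $(ay_j)^2=(y_{j+1}a^\ve,\,a^\ve y_{j+1})$, applied until $\omega_j=y$, shows that the order of $ay$ is a power of~$2$. So $G/D$, which is generated by $a$ and $y$, is a finite $2$-group. The group $D$ is finitely generated and is generated by involutions, so $G/D'$ is a finite $2$-group too. Thus $HD'=G$, and $H$ contains an element $(u,d_1w)$ with $u,w\in E'$.

Let $K=H\cap(G_1\times G_1)$. It projects onto the second factor, so $M=\{z:(1,z)\in K\}$ is normal in~$G_1$. Conjugating by an element of $H$ that swaps the two classes modulo~$2$, we see that $K$ also projects onto the first factor, and $M=\{z:(z,1)\in K\}$. By Goursat's lemma, $K/(M\times M)$ is the graph of an automorphism of $Q=G_1/M$. This automorphism sends $u$ to~$d_1w$.

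Suppose $E$ maps into $Q^{(j)}$. Then $u$ and $w$ map into the characteristic subgroup $Q^{(j+1)}$. Hence so does $d_1$, and so does~$E$. By Lemma~\ref{lem:solv}, we conclude that $E\le M$. Therefore $D\le H$, and $H=HD=G$.
\end{proof}

\section{Connectivity of $\Gamma_n(\GG_\omega)$}\label{s:conn}

By Lemmas~\ref{lem:dense}, \ref{lem:down} and~\ref{lem:up}, a dense subgroup has finitely many orbits on $\zz$, and equals $G$ if it has only one. We use Nielsen moves to lower the number of orbits, as in Euclid's algorithm. By Lemma~\ref{lem:dense}(1):
\begin{equation}\label{eq:orb}
\parbox{0.8\textwidth}{if a dense subgroup has an element translating $2^l\zz$ by $2^li$, where $i\ne0$, then it has at most $|i|$ orbits.}
\end{equation}
We also use the element $e=a\,\omega_0\,a$. It fixes every even integer, and $e\notin G'$ unless $\omega$ is constant.

\subsection{Lowering the number of orbits}

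\begin{lemma}\label{lem:local}
For each $g\in G$, there are $v\in V$ and a sign such that $g(x)=g(0)\pm v(x)$ on $2^l\zz$ for all large~$l$.
\end{lemma}

\begin{proof}
The property passes from $g$ to~$ag$. Let $u\in V$. If $g(0)=0$, then $ug(x)=\pm uv(x)$. If $g(0)\ne0$ and $l>\nu(g(0))$, then $u$ acts on $g(0)+2^l\zz$ by a constant sign. So the property also passes to~$ug$.
\end{proof}

\begin{lemma}\label{lem:euclid}
Suppose $\omega$ is not constant, $H\ne G$ is dense, and $G=\gen{H,X}$. Then there are $g\in X$ and $t\in HgH\setminus G'$ such that every dense subgroup containing $t$ has fewer orbits than~$H$.
\end{lemma}

\begin{proof}
The statement is unchanged if we conjugate $H$ and $X$, or invert elements of~$X$. By Lemmas~\ref{lem:down} and~\ref{lem:up}, we may assume $H_k=P_q$, with $k\ge1$ and $q\ge3$. So $H$ has $(q+1)/2$ orbits, and the orbit $O$ of $0$ meets $2^k\zz$ in $2^kq\zz$. As $G$ is transitive, we may assume that some $g\in X$ moves a point of $O$ out of~$O$. Every orbit meets $2^k\zz$, so some $t\in HgH$ has $t(0)=2^kj$ with $q\nmid j$. We now adjust $t$ within $HgH$.

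Since $-1\in V_k$, Lemma~\ref{lem:local} gives $l\ge k$ and $v\in V$ with $t(x)=2^kj+v(x)$ on $2^l\zz$. Some element of $H$ agrees with $v$ on $2^k\zz$. Multiplying $t$ by it on the right, we get $t(x)=x+2^kj$ on $2^l\zz$. Some element of $H$ translates $2^k\zz$ by $2^kq$. Multiplying $t$ on the left by a power of it, and using that $q$ is odd, we get
\[
t(x)=x+2^li\ \text{ on }2^l\zz,\qquad 0<|i|<q/2.
\]
By~\eqref{eq:orb}, every dense subgroup containing $t$ has fewer orbits than~$H$.

It remains to ensure that $t\notin G'$. Lemma~\ref{lem:dense}(2), applied to $e$, gives $h\in H\setminus G'$ with $h|_k\in P_q\cap G_k'$. The group $P_q$ is dense in $G_k$, and $|P_q/P_q'|\le2|V_k|=|G_k/G_k'|$. So $P_q\cap G_k'=P_q'$. Multiplying $h$ by an element of $H'$, we may therefore assume $h|_k=1$. Now $t$ and $th$ agree on $2^l\zz$, and one of them lies outside~$G'$.
\end{proof}

\subsection{Proof of connectivity}\label{ss:conn}
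Let $n\ge4$. If some entry of a tuple is $1$, the moves $(g,1)\to(g,g)\to(1,g)$ let us permute the entries freely. So it suffices to reach a tuple that contains a fixed generating set of size at most three.

Suppose $\omega$ is constant, so $G$ is infinite dihedral. Use one reflection in the tuple to turn all other entries into translations. Euclid's algorithm turns one of these into $x\mapsto x\pm1$. Two entries now generate $G$, and we write $a$ and $-1$ in two other positions.

From now on $\omega$ is not constant. Call three elements a \emph{basis} if they give a basis of $G/G'\cong(\zz/2)^3$. Every generating tuple contains a basis. Among all bases in all tuples of a given component, choose one whose group $H$ has the fewest orbits. If $H\ne G$, Lemma~\ref{lem:euclid} lets us replace one of the other entries by an element $t\notin G'$. This $t$ forms a basis with two of the three chosen entries, and the new basis has fewer orbits, a contradiction. So every component has a tuple in which some basis generates~$G$.

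Next, there is $t_1\notin G'$ such that every basis containing $t_1$ generates~$G$. If every letter occurs infinitely often, then $-1\notin V_k$ for all $k$. So every dense subgroup is $G$, and we take $t_1=a$. Otherwise choose $k\ge1$ and a letter $y$ with $y_k=-1$. Both $s_ky$ and $s_kye$ translate $2^k\zz$ by $2^k$. Let $t_1$ be one that lies outside $G'$, and apply~\eqref{eq:orb}.

Finally, fix a basis $t_1,t_2,t_3$, and take a tuple in which some basis generates~$G$. Write $t_1$ in a position outside that basis. By the exchange lemma of linear algebra, $t_1$ forms a basis with two of the three entries, and this basis again generates~$G$. Repeat with $t_2$ and then $t_3$, each time keeping the $t_i$ already written. We reach a tuple containing $t_1,t_2,t_3$. Hence $\Gamma_n(G)$ is connected. Together with $\S$\ref{ss:growth}, this proves Theorem~\ref{thm:main}.\qed

\section{Final remarks}\label{s:fin}

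\subsection{}\label{ss:four}
The graph $\Gamma_4(\GG_\omega)$ also has exponential growth. For the first Grigorchuk group this was left open in~\cite[$\S$7.1]{MP}. It follows from the computer-assisted result of~\cite{Nit}, but here is a direct proof.

Suppose $\omega$ is not eventually constant. The subgroup $\gen{ab,d}$ is normalized by $b$, so it has index at most~$2$. Its orbit of $0$ in $\zz/N$ therefore has at least $N/2$ points. Start at $(ab,d,1,b)$ and write the element of Lemma~\ref{lem:r} in the third position. Carry it around this orbit using $ab$ and $d$, and multiply it into the last entry at any chosen set of classes. As in $\S$\ref{ss:growth}, we obtain at least $2^{N/2}$ tuples in $O(N)$ moves.

If $\omega$ is eventually constant, some generating triple $t_1,t_2,t_3$ has $t_1$ of infinite order. This is clear for constant $\omega$, and otherwise we take the triple of $\S$\ref{ss:conn}. The tuples $(t_1^i,t_2,t_3,t_1^j)$, with $i,j>0$ coprime, form a binary tree.

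\subsection{}
Besides the counting scheme, the use of an element of infinite order in $\S$\ref{ss:growth} comes from~\cite{MP}; see also~\cite{Mal}. The words $s_m$ arise from the classical substitution $a\mapsto aya$, see~\cite{Lys}. Its relation to dihedral subgroups is familiar from the branch structure of the first Grigorchuk group, see~\cite[Ch.~VIII]{dlH}. The action on $\zz$ expresses the known fact that $\GG_\omega$ is a fragmentation of the infinite dihedral group, in the sense of Nekrashevych~\cite{Nek}.

\subsection{}
Studying a dense subgroup through the groups $H_k$ is Pervova's strategy~\cite{Per}. Lemma~\ref{lem:up} is a version of her projection lemma, which was extended to weakly branch groups by Francoeur~\cite{Fra}. Lemma~\ref{lem:solv} uses the standard double commutator argument for such groups. The subgroups $P_q$ were found by Francoeur and Garrido~\cite{FG}, who showed that they describe the maximal subgroups of infinite index when $\omega=bcbc\cdots$. Our diagrams are a form of Stallings graphs~\cite{Sta}, and the final exchange argument is adapted from Evans~\cite{Eva}. We have not seen the minimal diagram argument of Lemma~\ref{lem:down}, or the reduction in Lemma~\ref{lem:euclid}, elsewhere.

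\end{document}
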